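\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal succinctness of one-way finite automata\\ with quantum and classical states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\par
We determine how much more concise {\it one-way finite automata with quantum
and classical states} (1QCFA) can be than {\it one-way probabilistic finite
automata} (1PFA). Zheng, Qiu, Li and Gruska gave languages that need $m$
probabilistic states and are recognized with $O(\log m)$ quantum and 12
classical states. We prove that for every error bound there are languages that
need $m$ probabilistic states and are recognized with $O(\sqrt{\log m})$
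quantum and 2 classical states. This is optimal: the cost of converting a
bounded-error quantum automaton with $q$ states into a 1PFA with an isolated
cut-point is $2^{\Theta(q^2)}$. Over two letters we obtain the same bound for
every error bound above $1/3$, and $O(\sqrt{\log m}\,(\log\log m)^4)$ quantum
states for every positive error bound. No {\it measure-many one-way quantum
finite automaton} (MM-1QFA) recognizes these languages with bounded error.

\section{Introduction}

One-way quantum automata with bounded error recognize only regular languages,
so their advantage over classical automata is measured by the number of states
they save. Randomness alone can already save many states. To isolate the
contribution of quantum memory, one therefore compares them with probabilistic
automata.

Ambainis and Freivalds \cite{AF} showed that divisibility by a prime $m$ can be
tested with $O(\log m)$ quantum states, whereas a 1PFA needs $m$ states. Zheng,
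Qiu, Li and Gruska \cite{ZQLG} introduced 1QCFA, the one-way form of the model
of Ambainis and Watrous \cite{AW}. Their main result gives, for prime $m$, a
binary language that needs $m$ probabilistic states, is not recognized by an
MM-1QFA with success probability above $7/9$, and has a 1QCFA with $O(\log m)$
quantum and 12 classical states. Further exponential gaps and trade-offs appear
in \cite{ZGQ,XQ}.

In the other direction, Li and Qiu \cite{LQ} bounded the size of a 1QCFA from
below in terms of the minimal deterministic automaton (DFA), and asked for the
optimal bound. A mixed-state automaton with $q$ states has an equivalent DFA
with $2^{O(q^2)}$ states \cite[Theorem 4.6]{AYs}. Freivalds, Ozols and
Man\v{c}inska \cite{FOM} reported a gap $2^{\Omega(q\log q)}$ against DFA.
Winter \cite{Win} showed that mixed states of dimension $q$ can serve as
fingerprints for $2^{\Theta(q^2)}$ messages, and Zhao \cite{Zhao} recently
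generated that many fingerprints by words over four letters. Zhao's result
constrains the acceptance probabilities of selected words only, and equality
tables of the same size are produced by 1PFA with $O(q^2)$ states. If the
cut-point need not be isolated, the cost of probabilistic simulation is only
quadratic; see Chen and Wu \cite{CW}. For recognition of languages with bounded
error, the best gap against 1PFA that we know of has remained $2^{\Omega(q)}$.

We show that the true gap is $2^{\Theta(q^2)}$. For every error bound
$\epsilon$ and every $m$ we construct languages that need more than $m$
probabilistic states, however small the isolation of the cut-point, and that no
MM-1QFA recognizes with bounded error. Their 1QCFA have the following sizes.

\begin{center}\small
\begin{tabular}{lcccc}
\hline
 & letters & error & quantum states & classical states\\
\hline
\cite{ZQLG} & 2 & any & $O(\log m)$ & 12\\
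here & 2 & any & $O(\sqrt{\log m}\,(\log\log m)^4)$ & 2\\
here & 2 & $>1/3$ & $O(\sqrt{\log m})$ & 2\\
here & $O(\log^2m)$ & any & $O(\sqrt{\log m})$ & 2\\
\hline
\end{tabular}
\end{center}

\noindent There is no promise on the input. Unlike those of \cite{ZQLG}, our
languages depend on $\epsilon$.

The starting point is an observation of Ambainis and Yakary{\i}lmaz
\cite{AYp}: if a count is promised to be a multiple of $M=2^\ell$, one qubit
decides exactly whether it is an even multiple. We remove the promise by
writing the running count modulo $M$ into the input. Written openly, it would
make the problem easy for a 1PFA too. We therefore enclose each of its bits in
an {\it envelope}, a word that a small 1PFA fails to read with positive
probability. On a long input the 1PFA eventually misses whole cycles of the
count and loses the parity. The 1QCFA also fails to read some envelopes, but it
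needs them only to verify the promise, and its qubit never loses the parity.
The main work is to fit the entire verification, with small error, into one
register of dimension $O(\sqrt\ell)$.

Several ingredients come from elsewhere. Making a promise problem total by a
certificate that does not help classical algorithms is the idea behind cheat
sheets \cite{ABK}. The capacity of our fingerprints is the one found by Winter.
Our tests estimate a trace on a maximally mixed register, as in \cite{KL}, and
hand the register back unchanged, as in catalytic computation \cite{BCKLS}. A
commutator implements a Boolean connective, as in \cite{Bar}.

Section 2 fixes the models and Section 3 defines the basic language. Section 4
proves the lower bound, and Section 5 gives the quantum algorithm. The
succinctness results are derived in Section 6, and Section 7 lists open
problems.

\section{Models of classical and quantum finite automata}

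\subsection{Basic models}

All inputs are enclosed in end-markers. A 1PFA has an initial distribution, a
row-stochastic matrix with arbitrary real entries for each tape symbol, and a
set of accepting states. It recognizes $L$ with an {\it isolated cut-point} if,
for some $\lambda$ and some $\gamma>0$, it accepts the words of $L$ with
probability at least $\lambda+\gamma$ and all other words with probability at
most $\lambda-\gamma$. For MM-1QFA see \cite{KW}.

\begin{definition}[\cite{ZQLG}]
A 1QCFA with $q$ quantum and $c$ classical states has a register
$\mathbb C^q$, initially in a basis state, and a control with $c$ states. On
each tape symbol it applies a unitary operator and then a projective
measurement, both determined by the symbol and the classical state. These two
and the outcome determine the next classical state. The last classical state
decides acceptance.
\end{definition}

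Recognition with {\it error} $\epsilon<1/2$ means that the answer is wrong with
probability at most $\epsilon$ on every word. The error is {\it one-sided} if
the words of the language are accepted with certainty. Constants in $O(\cdot)$
may depend on $\epsilon$.

\subsection{Reduction to two classical states}

We describe our algorithms in a more convenient form.

\begin{definition}
A {\it machine of dimension $d$} has a control with $O(1)$ states and a
register $\mathbb C^d$. It starts from a probability distribution on control
states and basis states. On each letter it performs $O(1)$ unitary operations
and projective measurements with $O(1)$ outcomes. These, and the next control
state, may depend on the letter, the control state and the preceding outcomes.
A final projective measurement, depending on the control state, decides
acceptance.
\end{definition}

Such a machine can make a random choice among $O(1)$ alternatives, and can
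reset a subregister of dimension $O(1)$.

Let $L\subseteq\Gamma^*$. A {\it padding} of $L$ over an alphabet $\Omega$ is
given by a surjection $\Omega^b\to\Gamma$. It consists of the words that split
into blocks of length $b$ whose images spell a word of $L$. Choosing one block
for each letter shows that $L$ is an inverse homomorphic image of its padding.

\begin{lemma}\label{pad}
Suppose that a machine of dimension $d$ recognizes $L\subseteq\Gamma^*$. Then a
1QCFA with $O(d)$ quantum and $2$ classical states recognizes a padding of $L$
over $\Gamma$, with the same error on each side. If $|\Gamma|=O(1)$, the
padding can be taken over $\{0,1\}$.
\end{lemma}

\begin{proof}
Store the control in the quantum register. Each letter then acts as a channel
with at most $2^k$ Kraus operators, for a constant $k\ge1$. Such a channel is a
unitary operator on the register and $k$ fresh qubits, which are then
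discarded. In the binary case also take $2^k\ge|\Gamma|$.

Use blocks of length $3k$. Add to the register a cyclic counter modulo $3k$,
the $k$ fresh qubits, $k$ buffer qubits and one exit qubit. Every step ends by
measuring the exit qubit, and the outcome is the new classical state. The next
step begins by using this state to return the exit qubit to $|0\rangle$.

Over $\Gamma$, a block stands for its first letter, whose unitary operator is
applied at once. Over $\{0,1\}$, the first $k$ symbols name a letter. They are
copied into the buffer, which then controls the unitary operator. In the last
$2k$ steps of a block the $2k$ auxiliary qubits are swapped in turn with the
exit qubit, and are thereby discarded and reset.

On the left end-marker, a unitary operator and a complete measurement prepare
the initial distribution. On the right end-marker, one measurement checks that
the counter is zero and the machine accepts, and its outcome is the final
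classical state.
\end{proof}

\section{The basic language}

Fix a constant $0<\delta\le1/8$. We write $\bar x$ for the reversal of a bit
string $x$.

\subsection{Frames}

Our tests will have to be nested in time, like brackets. The next lemma
shows how tests of this kind can verify that a string has been repeated
correctly, while leaving 44 copies free for other uses.

\begin{lemma}\label{rep}
There is an odd $R>45$, depending only on $\delta$, with the following
property. Let $P_1,\dots,P_R$ be bit strings of the same length that are not
all equal to one palindrome. Delete one of them uniformly at random.
Independently choose $t$ uniformly from $\{0,2,\dots,R-45\}$, and divide the
remaining sequence into a left part of $t$ strings, a middle part of $44$
strings and a right part. The probability that the left and right parts both
concatenate to palindromes is at most $\delta$.
\end{lemma}

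\begin{proof}
Regard the strings as letters, and let $w_a$ be the word left after deleting
$P_a$. Call $t$ {\it good} for $a$ if both parts are palindromes. Let $t<t'$ be
good. Composing the two reflections shows that the prefix of $w_a$ of length
$t'$ has period $t'-t$. Likewise, so does the suffix starting at position
$t+45$.

Put $p=\lceil10/\delta\rceil$ and $\Pi=p!$. Let $R$ be large, and suppose that
the probability exceeds $\delta$. Then at least $\delta R/2$ indices $a$ have
at least $\delta R/5$ good values each. Fix such an $a$. At most $\delta R/10$
gaps between consecutive good values exceed $p$, so at least $\Pi+45$ gaps do
not. The first of these short gaps gives a suffix with period $\Pi$, and the
last gives a prefix with period $\Pi$. The two overlap in at least $\Pi$
letters, so $w_a$ has period $\Pi$.

Choose two such indices with $\Pi<a\le a'-\Pi$. The words $w_a$ and $w_{a'}$
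agree in their first $\Pi$ letters, so they are equal. Hence
$P_a=P_{a+1}=\dots=P_{a'}$. Thus $w_a$ has $\Pi$ consecutive equal letters and
is constant, and all the $P_i$ are equal. For a good $t$, one of the two parts
is nonempty, so their common value is a palindrome. This is a contradiction.
\end{proof}

Given $m\ge4$, put $r=14R+1$, and let $\ell$ be the least power of two such
that $M=2^\ell$ satisfies
\begin{equation}\label{par}
\sqrt M\ge4m^{2r},\qquad 4\pi^2R\ell\le\delta M.
\end{equation}
Then $\ell=O(\log m)$. We identify elements of $\mathbb Z_M$ with $\ell$-bit
strings, least significant bit first. The {\it frame} with values
$x_1,\dots,x_g\in\mathbb Z_M$ is
\[
F(x_1,\dots,x_g)=(x_1\cdots x_g\,\bar x_g\cdots\bar x_1)^R .
\]
A string of length $2gR\ell$ is a frame exactly when its $R$ {\it blocks} of
length $2g\ell$ are all equal to one palindrome.

\subsection{Envelopes}

Let $\Sigma=(\{\mathsf A,\mathsf B,\mathsf J,\mathsf E\}\times\{0,1\})\cup\{\#\}$.
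The letters other than $\#$ are bits carrying a {\it tag}.

\begin{definition}
An {\it envelope} is a sequence of frames, each with seven values
$(u,w,v,i,z,j,s)$ and with one tag on all its bits, satisfying the conditions
below. Frames tagged $\mathsf J$ or $\mathsf E$ are called {\it junctions}.
\begin{itemize}
\item[(E1)] The sequence of tags belongs to
$\mathsf{JB}^*\mathsf{JB}^*(\mathsf{JA}^+\mathsf B^*)^+\mathsf E$.
\item[(E2)] All values of the first frame are $0$. All values of the last frame
are $0$, except that $M/2\le s<M/2+\sqrt M$. Every $\mathsf A$-frame has
$u\ne0$.
\item[(E3)] If a frame with values $(u,w,v,i,z,j,s)$ has a predecessor, then
the first, third and seventh values of the predecessor are
\[
(u-1,\,v,\,s-1),\qquad(u-1,\,v-1,\,s),\qquad(z,\,z,\,s),
\]
according as the frame is an $\mathsf A$-frame, a $\mathsf B$-frame or a
junction.
\item[(E4)] In each junction but the first, $(u,w,v)$ is the triple $(i,z,j)$
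of the preceding junction.
\item[(E5)] Each junction satisfies $(w=u\wedge z=i)\vee(w=v\wedge z=j)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{val}
If an envelope has $a$ frames tagged $\mathsf A$ and $b$ frames tagged
$\mathsf B$, then $a\bmod M$ lies in $[M/2,M/2+\sqrt M)$, and exactly one of
$a+b\equiv0$ and $b\equiv0\pmod M$ holds.
\end{lemma}

\begin{proof}
The value $s$ counts the $\mathsf A$-frames, which gives the first claim. In
particular $a\not\equiv0$, so the two congruences cannot both hold.

Let the junctions be $J_0,\dots,J_{T+2}$, where $T\ge1$. Let
$\theta_t=(i_t,z_t,j_t)$ be the triple $(i,z,j)$ of $J_t$, and put
$\theta_{-1}=(0,0,0)$. By (E2) and (E4), the first six values of $J_t$ are
$\theta_{t-1},\theta_t$, and the triples
$\theta_0,\theta_{T+1},\theta_{T+2}$ are zero. Let
$\mathsf A^{a_t}\mathsf B^{b_t}$ be the tags between $J_t$ and $J_{t+1}$. By
(E3),
\begin{equation}\label{seg}
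i_{t-1}+a_t+b_t\equiv z_{t+1}\equiv j_{t-1}+b_t\qquad(0\le t\le T+1).
\end{equation}
For $2\le t\le T+1$ we have $a_t\ge1$ by (E1), and $a_t<M$ because $u$ never
vanishes in an $\mathsf A$-frame. So $i_t\ne j_t$ for $1\le t\le T$. By (E5),
either $z_t=i_t$ for all these $t$, or $z_t=j_t$ for all these $t$. Summing
(\ref{seg}) gives
\[
a+b\equiv\sum_{t=1}^T(z_t-i_t),\qquad b\equiv\sum_{t=1}^T(z_t-j_t),
\]
and one of these sums is zero.
\end{proof}

The {\it content} of the envelope is $0$ if $a+b\equiv0$, and $1$ if
$b\equiv0$. For $c\in\mathbb Z_M$, let $H_c$ be the set of words
$e_1\#e_2\#\cdots e_{2R\ell}\#$, where the $e_i$ are envelopes whose contents
spell the frame $F(c)$. Our basic language is
\[
L=(KK)^*,\qquad\text{where}\quad K=H_1H_2\cdots H_{M-1}H_0 .
\]
Counting the letters $\#$ shows that a word of $K^h$ is in $L$ exactly when $h$
is even.

For the moment we give automata some free information. The {\it clock} of a
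position in a word is the pair $(p,p')$, where $p$ is the number of earlier
tagged bits and $p'$ the number of earlier letters $\#$, both modulo $\ell$.
The transitions of a {\it clocked} automaton or machine may depend on the
clock. We remove the clock in Section 6.

\section{Lower bound for probabilistic automata}

\begin{lemma}\label{hide}
Consider a clocked deterministic automaton with at most $m$ states. For every
state and every initial clock $(0,p')$, there are envelopes of contents $0$ and
$1$ that lead from this state to one and the same state.
\end{lemma}

\begin{proof}
Put $N=\sqrt M/2$, so that $N\ge2m^{2r}$. We use the notation of Lemma
\ref{val}. We shall choose integers $0\le i_t<j_t<N$ for $1\le t\le T$. The
first envelope will have $z_t=i_t$ throughout, and the second $z_t=j_t$.

Between $J_t$ and $J_{t+1}$ we take $a_t=j_{t-1}-i_{t-1}$, and the least
$b_t\ge0$ with $b_t\equiv z_{t+1}-j_{t-1}$. In these frames $u,v,s$ are given
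by (E3), and the other values are zero. Call this word the {\it segment} after
$J_t$. It depends only on $z_{t+1}$ and on the pairs $(i_h,j_h)$ with $h<t$.
These pairs also determine the value $s$ of $J_{t+1}$.

We maintain the following invariant. Before step $t$, the pairs with $h<t$ are
fixed, and there is a set $X_t$ such that the state reached after $J_t$ is the
same for both envelopes and for all choices of $i_t,z_t,j_t\in X_t$. Initially
$X_0=\{0\}$, and for $1\le t\le T$ we shall have $|X_t|\ge Nm^{-r}$.

In step $t$, divide the segment after $J_t$ together with $J_{t+1}$ into $r$
pieces: the segment itself and the $14R$ strings of length $\ell$ in $J_{t+1}$.
Each piece starts at clock $(0,p')$ and depends on at most one of the six
numbers in $\theta_t,\theta_{t+1}$. For
$(x,y)\in X_t\times\{0,\dots,N-1\}$, substitute $\theta_t=(x,x,x)$ and
$\theta_{t+1}=(y,y,y)$, and record the state after each piece. Some record is
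shared by at least a fraction $m^{-r}$ of the pairs $(x,y)$. That a piece leads
from one given state to another is a condition on $x$ alone or on $y$ alone.
So the pairs with this record form a rectangle $X'\times X_{t+1}$, with
\[
|X_{t+1}|\ge Nm^{-r},\qquad |X'|\ge|X_t|\,m^{-r}.
\]
Moreover, the same record results from arbitrary $i_t,z_t,j_t\in X'$ and
$i_{t+1},z_{t+1},j_{t+1}\in X_{t+1}$, since each piece sees at most one of
these numbers. For $t\ge1$ we have $|X'|\ge2$, and we choose $i_t<j_t$ in $X'$.
This preserves the invariant.

Let $T$ be the first index with $\sum_{t<T}(j_t-i_t)\ge M/2$. In step $T$,
allow only $y=0$. The bound on $|X'|$ is unchanged, and we obtain
$\theta_{T+1}=(0,0,0)$. Append the last segment and $J_{T+2}$, with
$\theta_{T+2}=(0,0,0)$. They are identical in the two words. The final value
of $s$ is $\sum_{t\le T}(j_t-i_t)$, which lies in $[M/2,M/2+2N)$. In each
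$\mathsf A$-frame we have $0<u<N$. Hence both words are envelopes. Their
contents are $0$ and $1$, and they lead to the same state.
\end{proof}

\begin{theorem}\label{low}
Every clocked 1PFA recognizing $L$ with an isolated cut-point has more than $m$
states.
\end{theorem}

\begin{proof}
Suppose it has at most $m$ states. For each state, letter and clock select one
transition of positive probability. This gives a clocked deterministic
automaton. Applying Lemma \ref{hide} $2R\ell$ times, we obtain a map $f$ on the
states such that, for every state $x$ and {\it every} $c$, some word of $H_c$
leads from $x$ to $f(x)$. The clock is $(0,0)$ before and after such a word.

Since $m\le M$, the state $f^M(x)$ lies on a cycle of $f$ of length at most
$M$. Let $d$ be the odd part of this length. As $M$ is a power of two, the
length divides $dM$, so $f^M(x)=f^{(d+1)M}(x)$. Thus there are words
$w_{x,1}\in K$ and $w_{x,0}\in K^{d+1}\subseteq L$ that lead from $x$ to a
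common state, each with positive probability.

For $b=0,1$, let $A_b$ be the average over $x$ of the stochastic matrices of
the words $w_{x,b}$. In every row, $A_0$ and $A_1$ have positive entries in a
common column. So every row of $B=(A_0-A_1)/2$ has absolute sum less than $1$,
and $B^h\to0$ as $h\to\infty$.

Concatenate $h\ge1$ words $w_{x,b}$, with all the $x$ and $b$ independent and
uniform. The result is in $L$ exactly when the sum of the bits $b$ is even,
which has probability $1/2$. Let $\mu$ be the distribution after the left
end-marker, and $\eta$ the vector of acceptance probabilities on the right
end-marker. Then
\[
\mu B^h\eta=\tfrac12\bigl(\Pr[\text{accept}\mid\text{even}]
-\Pr[\text{accept}\mid\text{odd}]\bigr)\ge\gamma
\]
for every $h$, where $\gamma>0$ is the isolation. This contradicts $B^h\to0$.
\end{proof}

\section{Recognition with a small quantum register}

\subsection{Fingerprints}

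For an $n\times n$ matrix put $\tau(A)=\frac1n\operatorname{tr}A$. We use the
concentration inequality for the unitary group \cite[Appendix]{MM}: if $V$ is
Haar distributed in $U(n)$ and the real function $f$ is $\Lambda$-Lipschitz for
the Hilbert--Schmidt norm, then
\[
\Pr[\,|f(V)-\mathbb Ef|\ge t\,]\le2e^{-c_0nt^2/\Lambda^2}
\]
for an absolute constant $c_0>0$.

Let $f(V)$ be the value of $\tau$ on a product of fixed unitary matrices and at
most four factors $V$ or $V^*$. Its real and imaginary parts are
$4/\sqrt n$-Lipschitz. A union bound therefore gives the following.
\begin{itemize}
\item[$(*)$] For each constant $\kappa$ there is $n_0$ such that, if
$\lambda\ge1$ and $n\ge n_0\sqrt\lambda$, then for any $2^{\kappa\lambda}$ such
functions some $V\in U(n)$ satisfies $|f(V)-\mathbb Ef|\le\delta/2$ for all of
them.
\end{itemize}
For unitary $A$ and $B$ we also have
\begin{align}
\mathbb E\,\tau(A\,V^*BV)&=\tau(A)\tau(B),\label{m1}\\
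\mathbb E\,\tau(A\,V^*BV\,A^*\,V^*B^*V)
&=|\tau(A)|^2+(1-|\tau(A)|^2)\,\frac{n^2|\tau(B)|^2-1}{n^2-1}.\label{m2}
\end{align}
Both follow from Schur's lemma. For (\ref{m2}), the linear map
$X\mapsto\mathbb E\,(V^*BV)X(V^*BV)^*$ fixes $I$ and commutes with unitary
conjugations, so it is a scalar on traceless matrices. Its trace is
$|\operatorname{tr}B|^2$, so that scalar is the fraction in (\ref{m2}).

Let $\ell=2^e$, let $n_0$ be a large even constant, and put
$n_h=n_02^{\lceil h/2\rceil}$ and $n=n_e=O(\sqrt\ell)$. We identify a matrix of
size $n_h$ with any block-diagonal repetition of it, which does not change
$\tau$. Let $Z=\operatorname{diag}(1,-1,\dots,1,-1)$. Given $V_h\in U(n_h)$ and
$V'_h\in U(n)$, define $U_0=I$, $U_1=Z$, and
\begin{align*}
U_{xy}&=U_yV_hU_x &&(|x|=|y|=2^h,\ 0\le h<e),\\
U_{xy}&=U_yV'_hU_x &&(|x|=h\ell,\ |y|=\ell,\ 1\le h<7R).
\end{align*}
Let $\mathcal D$ consist of all $U_y^*U_x$ and $U_yU_x^*$, where $x\ne y$ have
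the same length $h\ell$ with $h\le7R$. Given $Y\in U(n)$, let
\[
\mathcal W=\mathcal D\cup\{A\,Y^*BY\,A^*\,Y^*B^*Y: A,B\in\mathcal D\}.
\]
Finally put $k=\lceil1/\delta\rceil$.

\begin{lemma}\label{fp}
The constant $n_0$, the matrices $V_h,V'_h,Y$, and matrices
$C_1,\dots,C_k\in U(n)$ can be chosen so that
\[
|\tau(C_a^*W^*C_a\,C_b^*WC_b)|\le\delta\qquad(W\in\mathcal W,\ a\ne b).
\]
\end{lemma}

\begin{proof}
Choose the $V_h$ and then the $V'_h$ in order, maintaining
$|\tau(U_x^*U_{x'})|\le\delta$ for distinct strings of equal length. For length
one this holds because $\tau(Z)=0$. If $V$ is the next matrix, then
\[
\tau(U_{xy}^*U_{x'y'})=\tau(A\,V^*BV),\qquad A=U_{x'}U_x^*,\quad B=U_y^*U_{y'}.
\]
If $x=x'$ or $y=y'$, the required bound is inherited. Otherwise the mean has
modulus at most $\delta^2$ by (\ref{m1}), and $(*)$ gives the bound
$\delta^2+\delta/2\le\delta$. There are at most $2^{4\cdot2^h}$ conditions on
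$V_h$, in dimension $n_h\ge n_0\sqrt{2^h}$, and $2^{O(\ell)}$ conditions on
$V'_h$, in dimension $n\ge n_0\sqrt\ell$. So $(*)$ applies.

For $A,B\in\mathcal D$ and large $n_0$, the mean (\ref{m2}) has modulus at most
$2\delta^2$. By $(*)$ we can choose $Y$ so that $|\tau(W)|\le\delta$ for all
$W\in\mathcal W$. Now choose $C_1,\dots,C_k$ in order, using (\ref{m1}) and
$(*)$ again. Each of these choices involves $2^{O(\ell)}$ conditions, with a
constant that does not depend on $n_0$.
\end{proof}

These operators can be applied during reading. Put $G_0=I$, and for $0<p<\ell$
put $G_p=V_h$, where $2^h$ is the largest power of two dividing $p$. For
$x=x_0\cdots x_{\ell-1}$ we have
\[
U_x=Z^{x_{\ell-1}}G_{\ell-1}\cdots Z^{x_1}G_1Z^{x_0}G_0 .
\]
A clocked machine can thus apply $U_x$ while reading $x$. By keeping a borrow
bit, it can apply $U_{x-1}$ instead. Since $G_p=G_{\ell-p}$ for $0<p<\ell$, it
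can apply $U_x^*$ while reading $\bar x$, by using $G_p^*$ in place of $G_p$.
For strings of length $h\ell$ it inserts the matrices $V'$, or their inverses
in reverse order, counting up to $7R$ in its control.

\subsection{Nested tests}

All tests share one register $D=\mathbb C^n$, initially in the state $I/n$. To
{\it open} a test, take a fresh register in the state
$k^{-1/2}\sum_{a=1}^k|a\rangle$ and apply $C_a$ to $D$, controlled by $a$. To
{\it close} it, apply $C_a^*$ controlled by $a$, and measure whether the
register is in its original state. If so, the test {\it passes}. The register
is then reset. The {\it operator} of a test is the product of the unitary
operators applied to $D$ while it is open, omitting those that open and close
tests.

\begin{lemma}\label{test}
Consider a fixed sequence of unitary operations on $D$ and of tests, any two of
which are nested or disjoint in time. Let a test have operator $W$, and let all
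tests inside it have operator $I$. It passes with certainty if $W=I$, and with
probability at most $2\delta$ if $W\in\mathcal W$.
\end{lemma}

\begin{proof}
An innermost test with operator $I$ acts as the identity on $D$ and on its own
register. It therefore passes and can be removed. Repeating this removes all
tests inside the given one. Passing then corresponds to the operator
$S=\frac1k\sum_aC_a^*WC_a$ on $D$, which is $I$ if $W=I$.

When the test opens, the reduced state of $D$, averaged over earlier outcomes,
is $I/n$. Indeed, the registers of earlier and enclosing tests have acted on
$D$ only as controls. Tracing them out replaces them by random indices, so $D$
has undergone a mixture of unitary operations. For $W\in\mathcal W$, Lemma
\ref{fp} now bounds the probability of passing by
$\tau(S^*S)\le1/k+\delta\le2\delta$.
\end{proof}

We use three kinds of tests.
\begin{enumerate}
\item A {\it palindrome test} reads $x\bar y$, where $|x|=|y|=h\ell$ and
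$h\le7R$, and checks $x=y$ with the operator $U_y^*U_x$.
\item A {\it link} checks $x=y-d$, where $d\in\{0,1\}$, $x$ is a value of one
frame and $y$ is a value of a later frame. It is opened in a block of the
earlier frame, where $U_x^*$ is applied. It is closed in a block of the later
frame, after $U_{y-d}$ is applied. Which $y$ and $d$ are meant need not be
known when it is opened.
\item A {\it clause test} checks $x=y\vee x'=y'$ for four values of one frame.
Its operator is $A\,Y^*BY\,A^*\,Y^*B^*Y$, with $A=U_y^*U_x$ and
$B=U_{y'}^*U_{x'}$. It takes eight blocks, one for each factor $U$ or $U^*$.
\end{enumerate}
Provided that the tests inside it have operator $I$, each of these has operator
$I$ if its condition holds, and an operator in $\mathcal W$ otherwise.

\subsection{The machine}

\begin{theorem}\label{up}
A clocked machine of dimension $O(\sqrt\ell)$ recognizes $L$ with one-sided
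error $4\delta$.
\end{theorem}

\begin{proof}
The machine performs five tasks together. A failed check sets a rejection flag
and has no other effect on the later tests.

\smallskip
{\it 1. Shape.} The control checks that the input is a sequence of words, each
followed by $\#$, and that their number is a multiple of $2R\ell$. Each word
must consist of groups of $14R\ell$ equally tagged bits, with tags as in (E1).
We call these groups {\it inner candidates}. Given the clock, $O(1)$ states
suffice for this. They also suffice to check (E2) on the first block of each
candidate.

\smallskip
{\it 2. Inner tests.} At the start of each inner candidate, the machine makes
the random choices of Lemma \ref{rep}. It skips the deleted block, and runs a
palindrome test on each nonempty one of the left and right parts. In the middle
part it does the following, in this order.
\begin{itemize}
\item[(a)] It closes the three links for (E3) from the preceding candidate.
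\item[(b)] At a junction, it closes the three links for (E4) from the preceding
junction. It then runs four clause tests, for the four clauses obtained by
distributing the disjunction in (E5). It then opens three links for $i,z,j$.
\item[(c)] It opens three links for $u,v,s$.
\end{itemize}
Links are closed in the reverse order of opening. The first candidate of a word
closes none, and the one tagged $\mathsf E$ opens none. This takes at most
$6+32+6=44$ blocks. The tests are properly nested, to depth at most seven, and
all of them are closed before the next $\#$.

\smallskip
{\it 3. Reading.} For each word the machine starts two qubits in $|0\rangle$.
It rotates the first by $\pi/M$ for every candidate tagged $\mathsf A$ or
$\mathsf B$, and the second by $\pi/M$ for every candidate tagged $\mathsf B$.
At $\#$ it measures both. The outcome $01$ is read as the bit $0$, and $10$ as
the bit $1$. Any other outcome is an {\it erasure}, for which the bit $0$ is
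substituted. By Lemma \ref{val}, an envelope is either read correctly or
erased, and it is erased with probability $\cos^2(\pi a/M)\le\pi^2/M$.

\smallskip
{\it 4. Outer tests.} The bits so read are divided into {\it outer candidates}
of length $2R\ell$. They are processed at the letters $\#$, using the second
component of the clock and the same register $D$. Each outer candidate receives
random palindrome tests as in task 2. In its middle part, the machine closes a
link checking that its value is one more than the preceding value, if there is
one, and opens the next link. The control checks that the first value is $1$
and the last is $0$. The result of an outer test or check is disregarded if an
erasure has occurred in the current or the preceding outer candidate. Outer
operations take place only when no inner test is open, so all tests together
are properly nested, to depth at most nine.

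\smallskip
{\it 5. Parity.} One more qubit starts in $|0\rangle$ and is rotated by
$\pi/(2M)$ after each outer candidate. The machine accepts if the flag is not
set and a final measurement of this qubit gives $0$.

\smallskip
The dimension is $O(n)=O(\sqrt\ell)$. Once the random choices and the readings
are fixed, so is the sequence of operations on $D$, and Lemma \ref{test}
applies.

Let the input be in $K^h$. Every inner test, and every outer test that is not
disregarded, has operator $I$, as do all tests inside it. So the flag is never
set. The last qubit is rotated by $h\pi/2$, and the answer is correct with
certainty.

Now let the input be outside $K^*$. We may assume that it passes task 1.
Suppose first that one of its words is not an envelope. If some inner candidate
is not a frame, then with probability at least $1-\delta$ one of its palindrome
tests has a false condition. No test lies inside it, so the input is accepted
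with probability at most $3\delta$. If all inner candidates are frames, some
link or clause test has a false condition. An innermost such test passes with
probability at most $2\delta$.

Suppose finally that all words are envelopes. Then all inner tests have
operator $I$, and the contents do not spell a word of
$(F(1)\cdots F(M-1)F(0))^*$. Either some group of $2R\ell$ contents is not a
frame, or all groups are frames and a link or an end value is wrong. Fix such a
fault. By (\ref{par}), the probability of an erasure in the candidate where it
is checked or in the preceding one is at most $4R\ell\pi^2/M\le\delta$. Without
such an erasure, the preceding argument shows that the fault is missed with
probability at most $3\delta$. The input is therefore accepted with probability
at most $4\delta$.
\end{proof}

\section{Succinctness results}

\subsection{Removing the clock}

An {\it encoding} of $L$ is the image of $L$ under an injective map on
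$\Sigma^*$ that replaces each letter by a word depending only on that letter
and its clock. A 1PFA for an encoding gives a clocked 1PFA for $L$ with the
same states. So Theorem \ref{low} holds for every encoding.

\begin{lemma}\label{big}
An encoding of $L$ over $9\ell^2$ letters is recognized with one-sided error
$4\delta$ by a machine of dimension $O(\sqrt\ell)$.
\end{lemma}

\begin{proof}
Label each letter with its clock, and code clocks by $\ell$-bit strings. The
machine of Theorem \ref{up} uses the labels as its clock, and checks that the
first label is $(0,0)$. After processing a letter, it opens a further test and
applies $U_x$, where $x$ codes the label that should come next. Before
processing the next letter, it applies $U_y^*$, where $y$ codes the actual
label, and closes this test. These tests are innermost. If all labels are
correct, they have operator $I$ and change nothing. Otherwise the first wrong
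label is detected with probability at least $1-2\delta$, by Lemma \ref{test}.
\end{proof}

\begin{lemma}\label{small}
An encoding of $L$ over $O(1)$ letters is recognized with one-sided error
$4\delta$ by a machine of dimension $O(\sqrt\ell\log^4\ell)$, and with error
$(1+4\delta)/3$ by a machine of dimension $O(\sqrt\ell)$.
\end{lemma}

\begin{proof}
At each letter, the machine of Theorem \ref{up} uses one component $p$ of the
clock: the first at a tagged bit, and the second at $\#$. It needs to know
whether $p\ge\ell/2$ and whether $p=\ell-1$. Apart from this, it uses $p$ only
to apply $G_p$, $G_p^*$ or $I$ before its other operations on $D$. For $p>0$
the choice among the three was made at the start of the current $\ell$-bit
string, and for $p=0$ they coincide. We shall put instructions for these
operations into the input.

\smallskip
{\it Instructions.} Embed $D$ as the first $n$ coordinates of
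$\mathbb C^{5n}$. Since $\sum_{h<e}n_h\le4n$, we can reserve disjoint intervals
$I_h$ of $n_h$ further coordinates. Let $\widehat V$ act as $V_h$ on each
$I_h$, and as the identity elsewhere. On a vector supported in $D$, we apply
$V_h$ to one diagonal block by exchanging that block with $I_h$, applying
$\widehat V$, and exchanging back. Doing this for all $n/n_h$ blocks applies
$V_h$ to $D$. The same procedure with $\widehat V^*$ applies $V_h^*$.

The exchanges are products of adjacent transpositions, hence of the cyclic
shift and the transposition of the first two coordinates. So $G_p^{\pm1}$ is
given by a word in three instructions, which can be printed using a constant
number of counters of $O(\log\ell)$ bits. End this word by a {\it marker}
stating whether $p\ge\ell/2$ and whether $p=\ell-1$.

A fixed deterministic one-tape Turing machine, on a tape of
$\sigma=O(\log\ell)$ cells, prints these words for $p=0,\dots,\ell-1$ and
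repeats this forever. We arrange that markers are printed with the head on the
last cell, and that the configuration after the $\ell$-th marker is the initial
one. Write each configuration as a word of length $\sigma$, with the state
attached to the scanned symbol. That symbol determines what is printed. Cutting
the concatenated configurations after each marker gives
$(g_0g_1\cdots g_{\ell-1})^\omega$.

The encoding inserts $g_p$ before each tagged bit with first clock component
$p$. Before each $\#$ with second component $p$, it inserts a copy of $g_p$
over a disjoint alphabet. The control checks that the input consists of letters
of $\Sigma$, each preceded by an insertion over the proper alphabet whose only
marker is its last symbol. If the insertions are correct, executing their
instructions simulates the clocked machine in dimension $O(\sqrt\ell)$.

\smallskip
{\it Checking the insertions.} It remains to check, for each of the two
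alphabets, that its symbols in the input form an initial sequence of complete
configurations of the Turing machine. We use classical linear fingerprints.
Embed the alphabet in a field $\mathbb F$ of constant size greater than
$2/\delta$. By the Gilbert--Varshamov bound, there is a list of $O(\sigma)$
linear forms on $\mathbb F^\sigma$ such that each nonzero vector is annihilated
by at most a fraction $\delta$ of them.

A register of dimension $O(\sigma^2)$ holds a uniformly random index of a form
and a position modulo $\sigma$. By measurements in this basis with $O(1)$
outcomes, the control learns the coefficients it currently needs, the ends of
the configurations, and the value of the form on the initial configuration.
While reading a configuration, it evaluates the form on it and on its
successor. This is possible because each symbol of the successor depends on
three adjacent symbols. It compares each value with the predicted one, and
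requires the final position to be zero. Correct insertions always pass. The
first wrong configuration is detected with probability at least $1-\delta$.

\smallskip
The two checkers together have dimension $O(\log^4\ell)$. Running them in
parallel with the simulation proves the first claim. For the second, choose at
the start, with probability $1/3$ each, to run only the simulation, to run only
the checkers, or to reject. The dimensions now add. Words of the language are
accepted with probability $2/3$, and all others with probability at most
$(1+4\delta)/3$.
\end{proof}

\subsection{The main theorem and its optimality}

\begin{theorem}\label{main}
Fix $0<\epsilon<1/2$. For every $m\ge4$ there are a language
$L_m\subseteq\{0,1\}^*$ and a language $L'_m$ over $O(\log^2m)$ letters with
the following properties.
\begin{enumerate}
\item Every 1PFA recognizing $L_m$ or $L'_m$ with an isolated cut-point has
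more than $m$ states.
\item No MM-1QFA recognizes $L_m$ or $L'_m$ with bounded error.
\item $L'_m$ is recognized with one-sided error $\epsilon$ by a 1QCFA with
$O(\sqrt{\log m})$ quantum and $2$ classical states.
\item $L_m$ is recognized with one-sided error $\epsilon$ by a 1QCFA with
$O(\sqrt{\log m}\,(\log\log m)^4)$ quantum and $2$ classical states. If
$\epsilon>1/3$, it is also recognized with error $\epsilon$ by a 1QCFA with
$O(\sqrt{\log m})$ quantum and $2$ classical states.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\delta$ with $4\delta\le\epsilon$, and also with
$(1+4\delta)/3\le\epsilon$ if $\epsilon>1/3$. Let $E$ be the encoding of Lemma
\ref{small} for $L_m$, and that of Lemma \ref{big} for $L'_m$. Add two letters
$\alpha,\beta$. Let $\widetilde E$ consist of the words that end in $\alpha$
and belong to $E$ once all $\alpha$ and $\beta$ are deleted. A machine for $E$
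becomes a machine for $\widetilde E$ with one more bit of control. Let $L_m$
and $L'_m$ be the paddings of the respective languages $\widetilde E$ given by
Lemma \ref{pad}, with a common block length for the two machines of Lemma
\ref{small}. As $\ell=O(\log m)$, this proves items 3 and 4.

A 1PFA for a padding gives one for $\widetilde E$ with the same states, by
multiplying the matrices of a block. Absorbing $\alpha$ into the right
end-marker gives one for $E$. So item 1 follows from Theorem \ref{low}.

Since $E$ contains the empty word,
$\widetilde E\cap\{\alpha,\beta\}^*=\{\alpha,\beta\}^*\alpha$. This language is
therefore an inverse homomorphic image of both $L_m$ and $L'_m$. The class of
languages recognized by MM-1QFA with bounded error is closed under inverse
homomorphisms \cite{BP}, and does not contain $\{\alpha,\beta\}^*\alpha$
\cite{KW}. This proves item 2.
\end{proof}

The matching bound is the known packing argument (compare \cite{AYs,LQ}). We
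include it for completeness. It also shows that our languages are regular.

\begin{lemma}\label{pack}
A language recognized with error $\epsilon$ by a 1QCFA with $q$ quantum and $c$
classical states has a DFA with at most
$\bigl(1+\frac1{1-2\epsilon}\bigr)^{cq^2}$ states.
\end{lemma}

\begin{proof}
The state after a prefix is a density matrix with $c$ diagonal blocks of size
$q$. It is a unit vector for the trace norm in a real space of dimension
$cq^2$. If some suffix distinguishes two prefixes, their states are at distance
at least $2(1-2\epsilon)$. The open balls of radius $1-2\epsilon$ around
pairwise distinguishable prefixes are thus disjoint, and lie in a ball of
radius $2-2\epsilon$. Comparing volumes bounds the number of Myhill--Nerode
classes.
\end{proof}

\begin{corollary}
Fix $0<\epsilon<1/2$ and $c\ge2$. Among the languages recognized with error
$\epsilon$ by 1QCFA with $q$ quantum and $c$ classical states, the largest size
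of a minimal 1PFA with an isolated cut-point is $2^{\Theta(q^2)}$. For
$\epsilon>1/3$ this holds already over two letters.
\end{corollary}

\begin{proof}
A DFA is a 1PFA, so Lemma \ref{pack} gives the upper bound. For the lower
bound, apply Theorem \ref{main} with $\log_2m=\lfloor c_1q^2\rfloor$, for a
small enough constant $c_1>0$.
\end{proof}

A 1QCFA with $q$ quantum and two classical states is a mixed-state automaton of
dimension $2q$ \cite{LQ}. Together with \cite[Theorem 4.6]{AYs}, this shows
that the corollary also holds for general one-way quantum automata.

\section{Conclusions}

The gap between 1QCFA and 1PFA, shown to be at least exponential in
\cite{ZQLG}, is $2^{\Theta(q^2)}$ for every error bound. Two classical states
suffice, and one would not allow both acceptance and rejection. In the worst
case, then, randomness saves at most a constant factor in the number of bits
needed to simulate a quantum automaton. Our constants are large, and the
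fingerprint matrices are obtained by the probabilistic method. The following
problems remain.
\begin{enumerate}
\item Over two letters, can the factor $(\log\log m)^4$ be removed for every
error bound?
\item Is the cost $2^{\Theta(cq^2)}$ when the number $c$ of classical states
grows together with $q$?
\item Can the same gap be attained with explicit transition matrices?
\end{enumerate}

\end{document}
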